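# Efficient Estimation of the Volatility Matrix: An Exact Bound and an Aggregated Estimator That Attains It

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine how accurately the current volatility matrix of a discretely observed continuous Itô process can be estimated. Volatility may be Brownian or fractional with any index $H\in(0,1)$. It need not be Markov, and it may be driven by prices, observed factors and latent factors. We derive an explicit matrix lower bound for the squared error. The bound holds in each individual model and for every estimator, including one that is told the model and the whole remote past. We then show that a single recursive estimator, which knows neither $H$ nor any coefficient, attains the bound with its exact constant, on average over time and for all portfolios at once. This estimator is asymptotically equivalent to the exact nonlinear filter. Its gain over optimally tuned kernel smoothing can be arbitrarily large.

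&nbsp;

Today's volatility matrix can be estimated by averaging recent squared returns, or by consulting past dates on which the market was in a similar state. Fan, Fan and Lv (2007) call these time-domain and state-domain smoothing. Assuming that volatility is a function of one observed factor, they combine the two and find the best weight. The question behind their work is wider. What is the smallest error that any use of the data can achieve, and can it be achieved without knowing the model?

Earlier answers concern rates, or are relative to a class of procedures. Foster and Nelson (1996) optimize rolling estimators. Figueroa-López and Li (2020) optimize kernel estimators, including under fractional volatility. Nelson and Foster (1994) and Nelson (1996), the works closest to ours, find the best ARCH filter for a Markov diffusion with known coefficients and show how it should use leverage. Picard (1991) proves efficiency of the extended Kalman filter for known Markov models in small additive noise. Limit theory for local averages is in Jacod and Protter (2012) and, for large dimension, Liu et al. (2025). Hoffmann and Ray (2022) and Gloter and Yoshida (2026) obtain optimal rates in the state domain. We know of no sharp bound over all estimators for general stochastic volatility, and of no model-free estimator shown to attain one.

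This paper gives both, and covers the rough models of Gatheral, Jaisson and Rosenbaum (2018). Let $\Delta$ be the sampling interval and $\alpha=2H+1$. Let $R_t$ be the covariance of the outer product of one normalized return. Let $Q_t$ be the covariance of the volatility shocks that are orthogonal to all observed processes. The smallest error covariance is $\Delta^{2H/\alpha}P_t$, where

$$P_t=c_H\,R_t^{1/2}\big(R_t^{-1/2}Q_tR_t^{-1/2}\big)^{1/\alpha}R_t^{1/2},\qquad c_H=\frac1{\sin(\pi/\alpha)}.\tag{1}$$

For $H=1/2$ this solves $P_tR_t^{-1}P_t=Q_t$, a Riccati equation of the kind found for the best ARCH filter. The constant $c_H$ comes from linear filtering (Yovits and Jackson, 1955; Afterman et al., 2022).

The efficient estimator does not take a convex combination of the two smoothers. It is a state-domain smoother whose state is a vector of time-domain averages. These averages resemble the regressors of Corsi (2009) and Corsi and Renò (2012), and the weights are those of Vovk (2001) and Azoury and Warmuth (2001). Tsiamis and Pappas (2023) use online regression in a similar spirit to learn a linear Kalman filter.

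Section 1 sets out the model, Section 2 gives the bound, and Section 3 gives the estimator. Proofs are in the Appendix.

## 1 Model and Assumptions

Let $\bar W=(W,B)$ be a standard $(\mathcal F_t)$-Brownian motion in $\mathbb R^d\times\mathbb R^r$, and let

$$dX_t=\mu_t\,dt+\Sigma_t^{1/2}dW_t,\qquad 0\le t\le1 .\tag{2}$$

The vector $X$ collects the prices and all observed factors. It is observed at $t_i=i\Delta$, with $\Delta=1/n$. Any earlier history belongs to $\mathcal F_0$. Put

$$Y_i=\Delta^{-1/2}(X_{t_i}-X_{t_{i-1}}),\qquad U_i=Y_iY_i^T .$$

Let $\mathbb S$ be the space of symmetric $d\times d$ matrices, with $\langle M,M'\rangle=\operatorname{tr}(MM')$ and dimension $p=d(d+1)/2$. Fix $H\in(0,1)$. Set $k(u)=u^{H-1/2}/\Gamma(H+\frac12)$ for $u>0$, set $k(u)=0$ otherwise, and let $Z_t=\int_0^tk(t-s)\,d\bar W_s$.

***Assumption 1.*** The processes $\mu$ and $\Sigma$ are progressively measurable, and $\Sigma$ has continuous paths. For some constant $\kappa\ge1$,

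$$|\mu_t|\le\kappa,\qquad \kappa^{-1}I\le\Sigma_t\le\kappa I,\qquad E\|\Sigma_t-\Sigma_s\|^2\le\kappa|t-s|^{2H}.$$

***Assumption 2.*** There are linear maps $A_t:\mathbb R^d\to\mathbb S$ and $\Lambda_t:\mathbb R^r\to\mathbb S$ that are bounded, progressively measurable and continuous in probability. With $\Theta_t=(A_t,\Lambda_t)$, for every $\epsilon>0$,

$$\sup_{\epsilon\le t\le1-u}E\big\|\Sigma_{t+u}-\Sigma_t-\Theta_t(Z_{t+u}-Z_t)\big\|^2=o(u^{2H})\quad\text{as }u\to0 .$$

Assumption 2 describes only the leading term of a small increment. The map $A_t$ contains leverage and the effect of the observed factors, and $\Lambda_t$ contains the latent shocks. Both may depend on the past in any way. The operators on $\mathbb S$ that appear in (1) are

$$R_tM=2\Sigma_tM\Sigma_t,\qquad Q_t=\Lambda_t\Lambda_t^* .$$

**Proposition 1.** *Let $\Sigma_t=F(V_t)$, where $V_t=V_t^0+\int_0^tk(t-s)\lambda_s\,d\bar W_s$ is a continuous adapted vector process. Suppose that:*

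- *$F$ has a bounded, uniformly continuous derivative;*
- *$\lambda$ is bounded, progressively measurable and continuous in probability;*
- *$E|V^0_{t+u}-V^0_t|^2=o(u^{2H})$ uniformly in $t\ge\epsilon$, for each $\epsilon>0$.*

*Then Assumption 2 holds with $\Theta_t=F'(V_t)\lambda_t$.*

For $H=1/2$ this covers volatility matrices that are themselves continuous Itô processes with bounded, continuous coefficients. For $H<1/2$ it covers stochastic Volterra models. Remark 3 explains how to relax boundedness.

## 2 THE LIMIT OF RECENT AND HISTORICAL INFORMATION

The critical window has length $h=\Delta^{1/\alpha}$ and contains $m=h/\Delta=h^{-2H}$ observations. Fix any $\eta_n$ with $\eta_n/h\to\infty$. By an *estimator* we mean any array of symmetric matrices $\widetilde\Sigma_i$ such that $\widetilde\Sigma_i$ is measurable with respect to

$$\mathcal H_i=\mathcal F_{(t_i-\eta_n)\vee0}\vee\sigma(Y_1,\dots,Y_i).$$

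An estimator may thus depend on the model. It may also use all of the past, including the latent processes, up to time $t_i-\eta_n$. For $M\in\mathbb S$ and an interval $\mathcal I\subset[0,1]$, define

$$L_n(\widetilde\Sigma)=h^{-2H}\Delta\sum_{1\le i<n,\ t_i\in\mathcal I}\langle M,\widetilde\Sigma_i-\Sigma_{t_i}\rangle^2,\qquad L=\int_{\mathcal I}\langle M,P_tM\rangle\,dt .$$

When $M=aa^T$, the loss $L_n$ measures the error in the variance of the portfolio $a$.

The main obstacle to a lower bound is that returns are not conditionally Gaussian. Volatility reacts to prices within each sampling interval, so the fine structure of a return might reveal the latent shocks. Closeness to a Gaussian variable in mean square does not rule this out. The next result does. Write $\varrho^2(\nu,\nu')=1-\int\sqrt{d\nu\,d\nu'}$ for the squared Hellinger distance.

**Proposition 2.** *Under Assumption 1, let $\nu$ be the conditional law of $\big(Y_i,\Delta^{-1/2}(B_{t_i}-B_{t_{i-1}})\big)$ given $\mathcal F_{t_{i-1}}$. Then, uniformly in $i$,*

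$$E\varrho^2\big(\nu,\ N(0,\operatorname{diag}(\Sigma_{t_{i-1}},I))\big)\le C(\Delta^{2H}+\Delta).$$

**Theorem 1.** *Under Assumptions 1 and 2, for every estimator, every $M$ and every $\mathcal I$,*

$$E\big(L-L_n(\widetilde\Sigma)\big)_+\longrightarrow0 .$$

*Moreover, if $t_i\to t\in(0,1]$, then*

$$\liminf_{n\to\infty}h^{-2H}E\langle M,\widetilde\Sigma_i-\Sigma_{t_i}\rangle^2\ge E\langle M,P_tM\rangle .$$

***Remark 1.*** There is no supremum over models, so superefficiency is impossible. The first statement also concerns the realized loss: the probability of beating $L$ by a fixed margin tends to zero. In particular, no length of historical record can overcome the bound.

## 3 DYNAMIC AGGREGATION OF TIME- AND STATE-DOMAIN INFORMATION

### 3.1 The Estimator

Let $b_1<b_2<\cdots$ be the distinct integers in $[1,n]$ of the form $\lceil(1+1/\log n)^j\rceil$, $j\ge0$. For each such $b$, form the moving averages

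$$\bar U_{i,b}=\frac1{b\wedge i}\sum_{l=1}^{b\wedge i}U_{i-l+1},\qquad \bar Y_{i,b}=\frac1{b\wedge i}\sum_{l=1}^{b\wedge i}Y_{i-l+1}.$$

Let $x_i\in\mathbb R^J$ list all their entries, so that $J=O(\log^2n)$. Divide $\{1,\dots,n-1\}$ into consecutive blocks of $\lceil n/\log n\rceil$ indices, the last possibly shorter. For $i$ in a block $\mathcal B$, define

$$\widehat\Sigma_i=\sum_{j\in\mathcal B,\ j<i}w_{ij}U_{j+1},\qquad w_{ij}=x_i^T\Big(I+\sum_{l\in\mathcal B,\ l\le i}x_lx_l^T\Big)^{-1}x_j .\tag{3}$$

The weight $w_{ij}$ compares the recent past of date $i$ with that of date $j$. The estimator can be updated recursively. Write $\bar\Sigma_i=E[U_{i+1}\mid\mathcal F_{t_i}]$.

**Proposition 3.** *Suppose Assumption 1 holds. Let $x_i\in\mathbb R^J$ in (3) be any $\mathcal F_{t_i}$-measurable regressors with $E|x_i|^2\le n^c$ for a fixed $c$. Then for every block $\mathcal B$, and every bounded random vector $\theta$ that is measurable at the first time of the block,*

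$$\sum_{i\in\mathcal B}E\langle M,\widehat\Sigma_i-\bar\Sigma_i\rangle^2\le\sum_{i\in\mathcal B}E\big(\theta^Tx_i-\langle M,\bar\Sigma_i\rangle\big)^2+E|\theta|^2+CJ\log^3n .$$

### 3.2 Asymptotic Efficiency

**Theorem 2.** *Under Assumptions 1 and 2, the estimator (3) has the following properties.*

*(i) For every $M$ and every $\mathcal I$, $\;E\big|L_n(\widehat\Sigma)-L\big|\to0$.*

*(ii) It is asymptotically equivalent to the exact nonlinear filter:*

$$\Delta\sum_{i=1}^{n-1}E\big\|\widehat\Sigma_i-E[\Sigma_{t_i}\mid Y_1,\dots,Y_i]\big\|^2=o\big(\Delta^{2H/\alpha}\big).$$

*The same holds with $E[\Sigma_{t_i}\mid\mathcal H_i]$ in place of this filter.*

Knowing the model is therefore of no first-order value. Adapting to $H$, to leverage and to the latent factor structure costs nothing, even in the constant.

***Remark 2.*** Projecting $\widehat\Sigma_i$ onto the positive semidefinite cone cannot increase its Frobenius error. By Theorem 1, the projected estimator also satisfies Theorem 2.

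***Remark 3.*** Suppose a model agrees, on events of probability arbitrarily close to one, with models that satisfy Assumptions 1 and 2. Then $(L-L_n(\widetilde\Sigma))_+\to0$ and $L_n(\widehat\Sigma)\to L$ still hold in probability. By truncating coefficients, this covers the rough Bergomi model, and Heston and Wishart models that remain positive definite.

### 3.3 The Gain over Smoothing

Let $q_{1,t},\dots,q_{p,t}$ be the eigenvalues of $R_t^{-1/2}Q_tR_t^{-1/2}$. The quadratic approximation to the entropy loss is

$$\langle\widetilde\Sigma_i-\Sigma_{t_i},R_{t_i}^{-1}(\widetilde\Sigma_i-\Sigma_{t_i})\rangle=\tfrac12\operatorname{tr}\{(\Sigma_{t_i}^{-1}\widetilde\Sigma_i-I)^2\}.$$

**Theorem 3.** *Suppose Assumptions 1 and 2 hold.*

*(i) In probability,*

$$h^{-2H}\Delta\sum_{i=1}^{n-1}\tfrac12\operatorname{tr}\{(\Sigma_{t_i}^{-1}\widehat\Sigma_i-I)^2\}\longrightarrow\int_0^1\operatorname{tr}(R_t^{-1}P_t)\,dt=c_H\int_0^1\sum_{a=1}^pq_{a,t}^{1/\alpha}\,dt .$$

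*For any other estimator, the probability of falling below this limit by a fixed margin tends to zero.*

*(ii) Let $\phi\in L^2(0,\infty)$ have bounded support and integral one. Let $\widehat\Sigma^\phi_i=\sum_l\phi_lU_{i-l+1}$, with $\phi_l=\int_{(l-1)/m}^{l/m}\phi$. If $t_i\to t\in(0,1]$, then $h^{-2H}E\langle M,\widehat\Sigma_i^\phi-\Sigma_{t_i}\rangle^2\to E\langle M,P_t^\phi M\rangle$, where*

$$P_t^\phi=\|\phi\|_2^2R_t+\|k-\phi*k\|_2^2\,(Q_t+A_tA_t^*).$$

*Wherever $Q_t\ne0$,*

$$\frac{\operatorname{tr}(R_t^{-1}P_t)}{\operatorname{tr}(R_t^{-1}P_t^\phi)}\le\Big(\frac{\operatorname{rank}Q_t}{p}\Big)^{2H/\alpha}\Big(\frac{\operatorname{tr}(R_t^{-1}Q_t)}{\operatorname{tr}\{R_t^{-1}(Q_t+A_tA_t^*)\}}\Big)^{1/\alpha}.$$

The efficient loss has one term for each latent factor, whereas kernel smoothing pays for all $p$ entries. For example, take five assets, $H=1/2$, and one latent factor that accounts for half of the volatility shocks. The ratio is then at most $1/\sqrt{30}\approx0.18$ for every kernel and bandwidth. With one hundred assets it is below $0.01$.

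If volatility is a smooth function of an observed coordinate of $X$, as in Fan, Fan and Lv (2007), then $Q_t=0$. Theorem 2 then gives an average squared error of $o(\Delta^{1/2})$. Their aggregated estimator, truncated if necessary, can also be appended to $x_i$. By Proposition 3, the average risk of (3) for $\bar\Sigma_i$ then exceeds theirs by at most $O(\Delta\log^6n)$ in every model satisfying Assumption 1.

## 4 DISCUSSIONS

The two sources of information play different roles. Recent returns locate the current volatility, while the longer record shows how recent returns should be combined. Volatility shocks that are spanned by observed processes can be removed to first order, and the remaining shocks determine the bound.

The results have limits. The lower bound holds at each time, but attainment is proved on average over time intervals. The dimension is fixed, and jumps and microstructure noise are excluded. In directions where $P_t$ vanishes, the error is shown to be of smaller order, but that order is not identified. We have not studied finite-sample performance.

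## APPENDIX: PROOFS

The constant $C$ does not depend on $n$ or on the time index. Let $\bar k_\delta$ be the function obtained by averaging $k$ over each cell $((l-1)\delta,l\delta]$. Homogeneity of $k$ and the bound $|k'(s)|\le Cs^{H-3/2}$ give

$$\|k-k(\cdot-u)\|_2^2\le Cu^{2H},\quad \int_v^\infty\{k(s+u)-k(s)\}^2ds\le Cu^2v^{2H-2},\quad \|k-\bar k_\delta\|_2^2\le C\delta^{2H}.\tag{A.1}$$

Note that $\Delta^{2H}+\Delta=o(h^{2H})$. Also, a bounded process that is continuous in probability on $[0,1]$ is uniformly continuous in $L^4$.

### A.1 Proof of Proposition 1

Put $k_{t,u}(s)=k(t+u-s)-k(t-s)$ and $t'=t-\sqrt u$. By (A.1), the parts over $[0,t']$ of $\int k_{t,u}\lambda\,d\bar W$ and $\lambda_t\int k_{t,u}\,d\bar W$ are $o(u^H)$ in $L^2$. The remaining parts differ by

$$\int_{t'}^{t+u}k_{t,u}(s)(\lambda_s-\lambda_{t'})\,d\bar W_s+(\lambda_{t'}-\lambda_t)\int_{t'}^{t+u}k_{t,u}(s)\,d\bar W_s .$$

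This is $o(u^H)$ in $L^2$, by Itô's isometry and Hölder's inequality. Hence $V_{t+u}-V_t=\lambda_t(Z_{t+u}-Z_t)+o(u^H)$ in $L^2$, uniformly in $t\ge\epsilon$.

In particular, $u^{-2H}|V_{t+u}-V_t|^2$ is uniformly integrable as $u\to0$. Taylor's formula for $F$ completes the proof. ∎

### A.2 Proof of Proposition 2

The idea of freezing the coefficient just before the terminal time is taken from Fournier and Printems (2010). We use it at all dyadic scales.

For covariance matrices whose eigenvalues lie in a fixed compact subset of $(0,\infty)$, the formula for the Gaussian Kullback–Leibler divergence gives

$$\varrho^2\big(N(a,\delta S),N(a',\delta S')\big)\le C\big(|a-a'|^2/\delta+\|S-S'\|^2\big).\tag{A.2}$$

The matrix square root is Lipschitz on the same set.

Rescale $[t_{i-1},t_i]$ to $[0,1]$, with filtration $(\mathcal G_s)$. The vector of interest is $\xi_1$, where

$$\xi_s=\int_0^sb_u\,du+\int_0^sS_u^{1/2}dw_u .$$

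Here $w$ is a Brownian motion, $|b|\le\kappa\sqrt\Delta$, and $S=\operatorname{diag}(\Sigma,I)$ satisfies $E\|S_s-S_u\|^2\le\kappa\Delta^{2H}|s-u|^{2H}$.

Let $s_j=1-2^{-j}$ and define the mixtures $\nu_j=E[N(\xi_{s_j},2^{-j}S_{s_j})\mid\mathcal G_0]$. Then $\nu_0=N(0,S_0)$, and $\nu_j\to\nu$ weakly almost surely. Since Brownian increments are independent of the past, we also have

$$\nu_j=E[N(\xi_j',2^{-j-1}S_{s_j})\mid\mathcal G_0],\qquad \xi_j'=\xi_{s_j}+S_{s_j}^{1/2}(w_{s_{j+1}}-w_{s_j}).$$

Joint convexity of $\varrho^2$, (A.2) and Itô's isometry yield

$$E\varrho^2(\nu_j,\nu_{j+1})\le C\big\{2^jE|\xi_{s_{j+1}}-\xi_j'|^2+E\|S_{s_{j+1}}-S_{s_j}\|^2\big\}\le C\big(2^{-j}\Delta+2^{-2jH}\Delta^{2H}\big).$$

The square roots of these bounds are summable in $j$. The triangle inequality and weak lower semicontinuity of $\varrho$ give the result. ∎

### A.3 Proof of Theorem 1

We first solve a scalar filtering problem. For $q\ge0$ and $0<T\le\infty$, let

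$$F_{q,T}(\phi)=\int_0^T\{\phi^2+q(k-\phi*k)^2\},\qquad v_T(q)=\inf_{\phi\in L^2(0,T)}F_{q,T}(\phi).$$

**Lemma 1.** *(i) We have $v_\infty(q)=c_Hq^{1/\alpha}$. The infimum is unchanged if $\phi$ is required to be continuous, with compact support and integral one.*

*(ii) As $T\to\infty$, $v_T(q)\uparrow v_\infty(q)$ uniformly for bounded $q$. For finite $T$, with norms in $L^2(0,T)$,*

$$v_T(q)=\sup_{g\ne0}\frac{q\,\{(k*g)(T)\}^2}{\|g\|_2^2+q\|k*g\|_2^2}.$$

***Proof.*** Replacing $\phi$ by $a\phi(a\,\cdot)$ with $a=q^{1/\alpha}$ gives $v_T(q)=a\,v_{aT}(1)$ for $q>0$. The case $q=0$ follows by letting $a\to0$. So let $q=1$ and write $F=F_{1,\infty}$. We may allow complex $\phi$, using absolute values in $F$, because taking the real part does not increase $F$.

We use the following facts about the Hardy spaces of the right half-plane (Nikolski, 2002).

- The Laplace transform $\phi\mapsto\hat\phi$ is an isometry from $L^2(0,\infty)$ onto $\mathbb H^2$, where $\|f\|^2=(2\pi)^{-1}\int|f(\mathrm i\omega)|^2d\omega$.
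- Functions in $\mathbb H^1$ have boundary integral zero.
- The quotient of an $\mathbb H^2$ function by an outer function lies in $\mathbb H^2$ if its boundary values are square integrable (Smirnov).
- A nonzero closed subspace of $\mathbb H^2$ that is invariant under multiplication by all $e^{-as}$, $a>0$, equals $\vartheta\mathbb H^2$ for an inner function $\vartheta$ (Beurling–Lax).

(i) The function $u(\omega)=\log(1+|\omega|^{-\alpha})$ lies in $L^1\cap L^2$. Let

$$c(s)=\frac1{2\pi}\int\frac{u(\omega)}{s-\mathrm i\omega}\,d\omega,\qquad G=e^{-c}.$$

Then $c\in\mathbb H^2$ and $\operatorname{Re}c\ge0$. The function $G$ is outer, with $|G|^{-2}=1+|\omega|^{-\alpha}$ on the boundary. Since $|1-G|\le|c|$ and $|1-G-c|\le|c|^2$, we have $1-G\in\mathbb H^2$ and $1-G-c\in\mathbb H^1$. Therefore

$$\frac1\pi\int\operatorname{Re}(1-G)\,d\omega=\frac1{2\pi}\int u\,d\omega=\frac\alpha\pi\int_0^\infty\frac{d\omega}{1+\omega^\alpha}=c_H .$$

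Suppose $F(\phi)<\infty$. Since $\hat k(s)=s^{-\alpha/2}$,

$$F(\phi)=\frac1{2\pi}\int\big(|\hat\phi|^2+|\omega|^{-\alpha}|1-\hat\phi|^2\big)\,d\omega .$$

The function $f=(1-G-\hat\phi)/G$ has square integrable boundary values, so $f\in\mathbb H^2$. Substituting $1-\hat\phi=G(1+f)$ turns the integrand into

$$2\operatorname{Re}(1-G)+2\operatorname{Re}\{(1-G)f\}+|f|^2 .$$

The middle term integrates to zero, because $(1-G)f\in\mathbb H^1$. Thus

$$F(\phi)=c_H+\|f\|^2 .\tag{A.3}$$

Now take any continuous, compactly supported $\phi$ with integral one. By (A.1), $k-\phi*k=\int\phi(v)\{k-k(\cdot-v)\}dv$ lies in $L^2$, so $F(\phi)<\infty$. Adding $\chi'$ to $\phi$, where $\chi\in C_c^\infty(0,\infty)$, preserves these properties and changes $f$ by $-s\hat\chi/G$.

The functions $s\hat\chi/G$ form an invariant subspace, whose closure is therefore $\vartheta\mathbb H^2$. Since $s$ and $G$ are outer, $\vartheta$ divides every $\hat\chi$. The $\hat\chi$ are dense in $\mathbb H^2$, so $\vartheta$ is constant. Hence $\|f\|$ can be made arbitrarily small in (A.3), which proves (i).

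(ii) Let $\mathcal K$ denote convolution with $k$ on $L^2(0,T)$, and let $f_0=k(T-\cdot)$. The supremum in the statement equals

$$\langle f_0,(I+\mathcal K^*\mathcal K)^{-1}f_0\rangle=\min_w\{\|w\|_2^2+\|f_0-\mathcal K^*w\|_2^2\}.$$

Reversing time shows that this is $v_T(1)$.

Clearly $v_T(1)$ is nondecreasing in $T$ and at most $c_H$. The minimizers, extended by zero, have a weak limit point $\phi$ in $L^2(0,\infty)$ as $T\to\infty$. Lower semicontinuity on each bounded interval gives $c_H\le F(\phi)\le\lim v_T(1)$. Uniformity in $q$ follows from the scaling identity. ∎

The next lemma is a discrete form of the classical bound on total variation by the Hellinger process.

**Lemma 2.** *Let $\mathbb P$ and $\mathbb Q$ be laws of a finite sequence. Let $\varrho_j$ be the Hellinger distance between their conditional laws for the $j$th term given the earlier terms. Then for $0<\delta<1$,*

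$$\mathrm{TV}(\mathbb P,\mathbb Q)\le\sqrt{2\delta}+\delta^{-1}\textstyle\sum_jE_{\mathbb P}\varrho_j^2 .$$

***Proof.*** Let $\mathbb P'$ use the $j$th kernel of $\mathbb P$ as long as $\sum_{l\le j}\varrho_l^2\le\delta$, and the kernels of $\mathbb Q$ afterwards. Then $\mathrm{TV}(\mathbb P,\mathbb P')\le\mathbb P(\sum\varrho_j^2>\delta)$, to which Markov's inequality applies.

The affinity $\int\sqrt{d\mathbb P'd\mathbb Q}$ is the expected product of the conditional affinities, under the law whose kernels are the normalized geometric means. This product is at least $1-\delta$ on every path. So $\mathrm{TV}(\mathbb P',\mathbb Q)\le\sqrt{2\delta}$. ∎

**Proof of Theorem 1.** Fix $\epsilon>0$ and $T\ge1$, and put $N=\lceil Tm\rceil$ and $T_n=N/m$. Consider indices $i$ with $t_i\ge\epsilon$; all estimates below are uniform over them. Let $\tau=t_{i-N}$, $s_j=\tau+j\Delta$ and $y_j=Y_{i-N+j}$. Let $\beta_j$ be the corresponding normalized increment of $B$. For large $n$, $\widetilde\Sigma_i$ is measurable with respect to $\mathcal F_\tau\vee\sigma(y_1,\dots,y_N)$.

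*Step 1: linearization.* Put $k_l=\Delta^{-1/2}\int_{(l-1)\Delta}^{l\Delta}k$. For $0\le j\le N$, define

$$D_j=\Theta_\tau\int_0^\tau\{k(s_j-s)-k(\tau-s)\}\,d\bar W_s+\sum_{l=1}^jk_l\big(A_\tau\Sigma_\tau^{-1/2}y_{j-l+1}+\Lambda_\tau\beta_{j-l+1}\big).$$

We obtain $D_j$ from $\Theta_\tau(Z_{s_j}-Z_\tau)$ by two changes on $[\tau,s_j]$.

- Replacing $k$ by $\bar k_\Delta$ costs $O(\Delta^H)$ in $L^2$, by (A.1).
- Replacing $dW$ by $\Sigma_\tau^{-1/2}dX$ costs $O(h^{2H})$ from the martingale part and $O(h^{H+1/2})$ from the drift.

Assumption 2 and the Burkholder inequality therefore give

$$\max_jE\|\Sigma_{s_j}-\Sigma_\tau-D_j\|^2=o(h^{2H}),\qquad \max_jE\|D_j\|^4\le Ch^{4H}.\tag{A.4}$$

Let $\pi$ be the nearest-point projection, in the norm $\|R_\tau^{-1/2}\cdot\|$, onto the centered ball of radius $h^{H/2}$. Set $S_j=\Sigma_\tau+\pi(D_j)$. By (A.4), $\max_jE\|\Sigma_{s_j}-S_j\|^2=o(h^{2H})$.

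*Step 2: approximation in total variation.* Given $\mathcal F_\tau$, the matrix $S_j$ is a known function of $(y_l,\beta_l)_{l\le j}$. Let $\mathbb Q$ be the law under which $(y_j,\beta_j)$, given the earlier pairs, is $N(0,\operatorname{diag}(S_{j-1},I))$. Let $\mathbb P$ be the true law of the pairs given $\mathcal F_\tau$.

The $j$th kernel of $\mathbb P$ is a mixture of conditional laws given $\mathcal F_{s_{j-1}}$. Convexity, Proposition 2 and (A.2) imply

$$\sum_{j=1}^NE\varrho_j^2\le CN\{\Delta^{2H}+\Delta+o(h^{2H})\}\to0 .$$

By Lemma 2,

$$E\,\mathrm{TV}(\mathbb P,\mathbb Q)\to0 .\tag{A.5}$$

*Step 3: a bound under $\mathbb Q$.* We use the van Trees argument (Gill and Levit, 1995). Under $\mathbb Q$, the vector $\beta$ is standard Gaussian. Given $\beta$ and $y_1,\dots,y_{j-1}$, the vector $y_j$ is $N(0,S_{j-1})$. Put

$$\psi=h^{-H}\Big\langle M,\Lambda_\tau\sum_{l=1}^Nk_l\beta_{N-l+1}\Big\rangle .$$

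This is centered Gaussian, with variance at most $C$.

For $g\in L^2((0,T_n);\mathbb R^r)$ with $\|g\|_2\le1$, let $\partial$ denote differentiation with respect to $\beta$ in the direction $w$, where $w_j=\sqrt m\int_{(j-1)/m}^{j/m}g$. Then $|w|\le\|g\|_2$. By (A.1), uniformly in $g$ and $j$,

$$\sum_{l=1}^jk_lw_{j-l+1}=h^H(\bar k_{1/m}*g)(j/m)=h^H\{(k*g)(j/m)+o(1)\}.\tag{A.6}$$

The joint density under $\mathbb Q$ is locally Lipschitz in $\beta$ and has Gaussian tails. Writing $R(S)M=2SMS$, its logarithmic derivative is

$$\ell=-w^T\beta+\sum_{j=1}^N\big\langle R(S_{j-1})^{-1}\partial S_{j-1},\ y_jy_j^T-S_{j-1}\big\rangle .$$

Given $\beta$, the summands are martingale differences. The map $\pi$ is a contraction for the norm $\|R_\tau^{-1/2}\cdot\|$, and $R(S_j)^{-1}\le(1+o(1))R_\tau^{-1}$. By (A.1), the functions $k*g$ are bounded and equicontinuous. So (A.6) and $h^{2H}=1/m$ give

$$E_{\mathbb Q}\ell^2\le\|g\|_2^2+\|R_\tau^{-1/2}\Lambda_\tau(k*g)\|_2^2+o(1),\qquad \partial\psi=\langle M,\Lambda_\tau(k*g)(T_n)\rangle+o(1).$$

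For any bounded measurable function $a(y)$, integration by parts in $\beta$ yields $E_{\mathbb Q}[(\psi-a)\ell]=-\partial\psi$. By Cauchy–Schwarz, $E_{\mathbb Q}(\psi-a)^2\ge(\partial\psi)^2/E_{\mathbb Q}\ell^2$.

Let $E_1,\dots,E_p$ be an orthonormal eigenbasis of $R_\tau^{-1/2}Q_\tau R_\tau^{-1/2}$, and put $M_b=\langle R_\tau^{1/2}M,E_b\rangle$. The singular value decomposition of $R_\tau^{-1/2}\Lambda_\tau$ splits the maximization over $g$ into the scalar problems of Lemma 1(ii). Hence

$$E_{\mathbb Q}(\psi-a)^2\ge\sum_{b=1}^pM_b^2\,v_T(q_{b,\tau})-o(1).$$

Since $\langle M,P_\tau M\rangle=\sum_bM_b^2v_\infty(q_{b,\tau})$, we can fix $T$ so large that

$$E_{\mathbb Q}(\psi-a)^2\ge\langle M,P_\tau M\rangle-\epsilon-o(1).\tag{A.7}$$

The remainder is deterministic and does not depend on $a$.

*Step 4: conclusion.* Apart from its $\beta$ term, $\Sigma_\tau+D_N$ is determined by $\mathcal F_\tau$ and $y$. By (A.4), there is therefore a function $a(y)$, depending on $\mathcal F_\tau$, such that

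$$h^{-H}\langle M,\Sigma_{t_i}-\widetilde\Sigma_i\rangle=\psi-a(y)+o(1)\quad\text{in }L^2 .$$

Let $a_K$ be $a$ truncated at $\pm K$. Then

$$(\psi-a_K)^2\le\min\{(\psi-a)^2,4K^2\}+4\psi^2\mathbf 1\{|\psi|>K\}.$$

Fix $K$ so that the last term has $\mathbb Q$-expectation at most $\epsilon$, and set

$$\zeta_i=\min\{h^{-2H}\langle M,\widetilde\Sigma_i-\Sigma_{t_i}\rangle^2,\ 4K^2\}.$$

Apply (A.7) to $a_K$, and transfer the bounded loss from $\mathbb Q$ to $\mathbb P$ by (A.5). Since $P$ is bounded and continuous in probability, we obtain

$$\max_{t_i\ge\epsilon}E\big(\langle M,P_{t_i}M\rangle-2\epsilon-E[\zeta_i\mid\mathcal F_{t_{i-N}}]\big)_+\to0 .$$

This proves the pointwise statement.

The bounded variables $\zeta_i-E[\zeta_i\mid\mathcal F_{t_{i-N}}]$ are uncorrelated at lags of $N$ or more. Their sum over any range of indices, multiplied by $\Delta$, therefore has second moment $O(N\Delta)\to0$. Times below $\epsilon$ contribute at most $C\epsilon$ to $L$, with $C$ independent of $\epsilon$. Thus $\limsup E(L-L_n)_+\le C\epsilon$, and $\epsilon$ is arbitrary. ∎

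### A.4 Proof of Proposition 3

Let $z_i=\langle M,U_{i+1}\rangle$ and $\hat z_i=\langle M,\widehat\Sigma_i\rangle$. Then $\hat z_i$ is the Vovk–Azoury–Warmuth forecast of $z_i$. For all sequences and all $\theta$, it satisfies (Cesa-Bianchi and Lugosi, 2006, Theorem 11.8)

$$\sum_{i\in\mathcal B}(z_i-\hat z_i)^2\le\sum_{i\in\mathcal B}(z_i-\theta^Tx_i)^2+|\theta|^2+\max_{i\in\mathcal B}z_i^2\cdot\log\det\Big(I+\sum_{i\in\mathcal B}x_ix_i^T\Big).$$

The $Y_i$ are uniformly sub-Gaussian, so $E\max z_i^4\le C\log^4n$. The log-determinant is at most $J\log(1+\sum|x_i|^2)$, whose $L^2$ norm is at most $CJ\log n$. Hence the last term has expectation at most $CJ\log^3n$.

Since $\sum_jw_{ij}^2\le1$, the forecast $\hat z_i$ is square integrable. Both $\hat z_i$ and $\theta^Tx_i$ are $\mathcal F_{t_i}$-measurable, and $E[z_i\mid\mathcal F_{t_i}]=\langle M,\bar\Sigma_i\rangle$. Take expectations and cancel the conditional variances of the $z_i$ from both sides. ∎

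### A.5 Proof of Theorem 2

Assumption 1 and Itô's isometry give

$$E\|\bar\Sigma_i-\Sigma_{t_i}\|^2\le C(\Delta^{2H}+\Delta)=o(h^{2H}).\tag{A.8}$$

Let $\varphi:(0,\infty)\to\mathbb S$ and $\gamma:(0,\infty)\to\mathbb R^d$ be square integrable, with bounded support and $\int\varphi=M$. Put $e=kM-\varphi*k$, which lies in $L^2$ by (A.1). Define

$$\mathcal E_t(\varphi,\gamma)=\int_0^\infty\big\{\langle\varphi,R_t\varphi\rangle+|\Lambda_t^*e|^2+|A_t^*e-\Sigma_t^{1/2}\gamma|^2\big\}\,du .$$

**Lemma 3.** *Let $\varphi_l$ and $\gamma_l$ be deterministic weights that vanish for $l>Cm$, with $\sum_l\varphi_l=M$. Suppose the step functions $m\varphi_{\lceil m\,\cdot\rceil}$ and $m\gamma_{\lceil m\,\cdot\rceil}$ converge in $L^2$ to $\varphi$ and $\gamma$. Set*

$$\Psi_i=\sum_l\big\{\langle\varphi_l,U_{i-l+1}\rangle+\gamma_l^TY_{i-l+1}\big\}.$$

*Then, uniformly for $t_i\ge\epsilon$ and $1\le(t_i-\tau)\log n\le3$,*

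$$h^{-2H}E\big[(\Psi_i-\langle M,\Sigma_{t_i}\rangle)^2\mid\mathcal F_\tau\big]-\mathcal E_\tau(\varphi,\gamma)\to0\quad\text{in }L^1 .$$

***Proof.*** Write $t=t_i$. Random remainders are measured in $L^2$. Note that $\sum\|\varphi_l\|\le C$ and $\sum\|\varphi_l\|^2\le C/m$. The error $\Psi_i-\langle M,\Sigma_t\rangle$ equals $I_1-I_2+I_3$, where

$$I_1=\sum_l\langle\varphi_l,U_{i-l+1}-\Sigma_{t-l\Delta}\rangle,\quad I_2=\sum_l\langle\varphi_l,\Sigma_t-\Sigma_{t-l\Delta}\rangle,\quad I_3=\sum_l\gamma_l^TY_{i-l+1}.$$

*The term $I_1$.* Let $\xi_j=\Delta^{-1/2}\Sigma_\tau^{1/2}(W_{t_j}-W_{t_{j-1}})$. For the indices involved, $Y_j-\xi_j\to0$ uniformly in $L^4$. So the variables $U_j-\bar\Sigma_{j-1}-(\xi_j\xi_j^T-\Sigma_\tau)$ are martingale differences with vanishing second moments. Together with (A.8), this gives

$$I_1=\sum_l\langle\varphi_l,\xi_{i-l+1}\xi_{i-l+1}^T-\Sigma_\tau\rangle+o(h^H).$$

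Given $\mathcal F_\tau$, the leading term is centered, with variance $h^{2H}\{\int\langle\varphi,R_\tau\varphi\rangle+o(1)\}$.

*The term $I_2$.* Apply Assumption 2 at time $t-l\Delta$, and replace $\Theta_{t-l\Delta}$ by $\Theta_\tau$ using Hölder's inequality. By (A.1), the part of $Z_t-Z_{t-l\Delta}$ generated before $\tau$ is $O(h\log n)=o(h^H)$. The map $v\mapsto k-k(\cdot-v)$ is continuous into $L^2$, so $\sum_l\varphi_l\{k-k(\cdot-l/m)\}\to e$ in $L^2$. By homogeneity of $k$,

$$I_2=h^{H-1/2}\int_\tau^t\Big\langle e\Big(\frac{t-s}h\Big),\ A_\tau\,dW_s+\Lambda_\tau\,dB_s\Big\rangle+o(h^H).$$

*The term $I_3$.* The drift contributes $O(\sqrt\Delta)$, and $(m\sqrt\Delta)^{-1}=h^{H-1/2}$. Hence

$$I_3=h^{H-1/2}\int_\tau^t\gamma\Big(\frac{t-s}h\Big)^T\Sigma_\tau^{1/2}dW_s+o(h^H).$$

The leading term of $I_1$ is even in the Brownian increments after $\tau$, and that of $I_3-I_2$ is odd. They are therefore conditionally uncorrelated. Since $(t-\tau)/h\to\infty$, Itô's isometry completes the proof. ∎

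**Proof of Theorem 2.** *Step 1: nearly optimal kernels.* Fix a value of $(\Sigma,A,\Lambda)$, and let $E_b$, $q_b$ and $M_b$ be as in A.3. For scalar kernels $\phi_b$ with integral one, take $\varphi=R^{-1/2}\sum_bM_b\phi_bE_b$. Then $\int\varphi=M$, and the first two terms of $\mathcal E$ add up to $\sum_bM_b^2F_{q_b,\infty}(\phi_b)$. The third term can be made arbitrarily small by the choice of $\gamma$.

By Lemma 1(i), continuous compactly supported pairs $(\varphi,\gamma)$ thus bring $\mathcal E$ arbitrarily close to $\langle M,PM\rangle$. Both quantities are continuous in $(\Sigma,A,\Lambda)$, which ranges over a compact set. So for each $\epsilon>0$ there is a finite family of such pairs with

$$\min_{(\varphi,\gamma)}\mathcal E_\tau(\varphi,\gamma)\le\langle M,P_\tau M\rangle+\epsilon\quad\text{for all }\tau .$$

*Step 2: blocks that start after time $\epsilon$.* Let $\tau$ be the first time of the preceding block. Select a minimizing pair in an $\mathcal F_\tau$-measurable way. With $b_0=0$, define

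$$\varphi_l=\frac1{b_j-b_{j-1}}\int_{b_{j-1}/m}^{b_j/m}\varphi\qquad\text{for }b_{j-1}<l\le b_j,$$

and define $\gamma_l$ in the same way. On bounded sets the mesh of the grid $\{b_j/m\}$ tends to zero, so these weights satisfy the hypotheses of Lemma 3.

Summation by parts writes $\Psi_i$ as a combination of the moving averages, with coefficients $b_j(\varphi_{b_j}-\varphi_{b_{j+1}})$ and $b_j(\gamma_{b_j}-\gamma_{b_{j+1}})$. These are bounded and do not depend on $i$. Thus $\Psi_i=\theta^Tx_i$ throughout the block, where $\theta$ is $\mathcal F_\tau$-measurable and $|\theta|^2\le CJ$. Applying Lemma 3 to each member of the finite family gives, uniformly in $i$,

$$h^{-2H}E(\theta^Tx_i-\langle M,\Sigma_{t_i}\rangle)^2\le E\langle M,P_{t_i}M\rangle+\epsilon+o(1).$$

*Step 3: earlier blocks.* Here take $\theta^Tx_i=\langle M,\bar U_{i,b}\rangle$, for a window $b\in[m,2m]$ from the grid. By Assumption 1, its mean squared error is at most $C(1/i+h^{2H})$, with $C$ independent of $\epsilon$. These blocks contribute at most $C\epsilon+o(1)$ to the normalized risk.

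*Step 4: conclusion.* There are $O(\log n)$ blocks. After multiplication by $\Delta$, the remainders in Proposition 3 total $O(\Delta\log^6n)=o(h^{2H})$. By (A.8) and Minkowski's inequality, we may pass between $\bar\Sigma_i$ and $\Sigma_{t_i}$. Letting $\epsilon\to0$ yields

$$\limsup EL_n(\widehat\Sigma)\le EL\qquad\text{for }\mathcal I=[0,1].$$

Theorem 1, applied on the complement of a general interval $\mathcal I$, extends this inequality to $\mathcal I$. Since $|L_n-L|=L_n-L+2(L-L_n)_+$, Theorem 1 now gives (i).

For (ii), let $\Sigma_i^*$ be either conditional expectation. By orthogonality, for $\mathcal I=[0,1]$,

$$h^{-2H}\Delta\sum_iE\langle M,\widehat\Sigma_i-\Sigma_i^*\rangle^2=EL_n(\widehat\Sigma)-EL_n(\Sigma^*).$$

By (i) and Theorem 1, the upper limit of the right side is at most zero. Sum over an orthonormal basis of $\mathbb S$. ∎

### A.6 Proof of Theorem 3

(i) The path $t\mapsto R_t^{-1}$ is continuous and uniformly positive definite. Given $\epsilon>0$, there are finitely many deterministic step functions $\Omega$, with positive definite values, such that with probability at least $1-\epsilon$ one of them satisfies

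$$(1-\epsilon)\Omega_t\le R_t^{-1}\le(1+\epsilon)\Omega_t\quad\text{for all }t .$$

The quadratic loss with weight $\Omega$ is a finite sum of losses of the form $L_n$. Apply Theorems 1 and 2 to each, and let $\epsilon\to0$.

(ii) The limit follows from Lemma 3 with $\varphi=\phi M$ and $\gamma=0$. Put $\bar q=\operatorname{tr}\{R_t^{-1}(Q_t+A_tA_t^*)\}$. By Lemma 1(i),

$$\operatorname{tr}(R_t^{-1}P_t^\phi)=p\,F_{\bar q/p,\infty}(\phi)\ge c_H\,p^{2H/\alpha}\,\bar q^{1/\alpha}.$$

By Hölder's inequality,

$$\operatorname{tr}(R_t^{-1}P_t)=c_H\sum_aq_{a,t}^{1/\alpha}\le c_H(\operatorname{rank}Q_t)^{2H/\alpha}\{\operatorname{tr}(R_t^{-1}Q_t)\}^{1/\alpha}.$$

Dividing the two bounds proves the claim. ∎
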